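# Edge counts do not determine a graphon: an answer to a question of Sós

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera T. Sós asked in 2012 whether a graphon is determined by the laws of the number of edges in its samples of all sizes. We show that it is not. Even the joint laws of the edge counts within and between any fixed number of vertex classes do not suffice, and the counterexamples are dense in the cut metric. In the other direction, edge counts distinguish any two stochastic block models. Among all graphons they determine every assortative block model, every two-block model, and a Baire-generic graphon. We also prove two identifiability theorems for degrees.

## 1. Introduction

A graphon is a symmetric measurable function $W:\Omega^2\to[0,1]$ on a probability space $(\Omega,\mu)$. The sample $G(n,W)$ is the graph on $[n]$ obtained by drawing $x_1,\dots,x_n$ independently from $\mu$ and joining $i$ and $j$ independently with probability $W(x_i,x_j)$. We write $D_W(x)=\int W(x,y)\,d\mu(y)$ for the degree function and $t(F,W)$ for the homomorphism density of a simple graph $F$. Two graphons are *weakly isomorphic* if all these densities agree. Every graphon is weakly isomorphic to one on $[0,1]$, and the equivalence classes form a compact metric space under the cut distance [7].

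Delmas, Dhersin and Sciauveau [4] proved central limit theorems for the degree distribution and the homomorphism densities of $G(n,W)$, with the aim of testing whether a graph was sampled from a given graphon. This fluctuation theory has since been developed further, for example in [1] and [8]. Behind any such test lies a question of identifiability: does the law of the statistic determine the graphon? For the edge density, which is both the simplest homomorphism density and the mean of the degree distribution, the question is due to Sós (see [2, Question 2] and [3]).

Call $U$ and $W$ *size-equivalent* if, for every $n$, the numbers of edges in $G(n,U)$ and $G(n,W)$ have the same law. Call $W$ *size-forced* if every graphon size-equivalent to $W$ is weakly isomorphic to it.

**Question (Sós, 2012).** Is every graphon size-forced?

**Previous results.** Alon, and independently Sliacan, proved that the constant graphon $1/2$ is size-forced. Csóka [3], and independently Fox, Łuczak and Sós, proved this for all constants (see [2] for the history). Cooley, Kang and Pikhurko [2] proved it for several families of two-step graphons, one of them three-dimensional, and left the general two-step case open. To my knowledge no other case was settled, and no counterexample was known.

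**New results.** Given $\ell:[n]\to[k]$, let $N_{ab}$ be the number of edges $ij$ with $\{\ell(i),\ell(j)\}=\{a,b\}$. Call two graphons *$k$-equivalent* if the array $(N_{ab})_{a\le b}$ has the same law in their samples, for every $n$ and every $\ell$. Thus $1$-equivalence is size-equivalence.

**Theorem A.** *The answer to Sós's question is no. For every $k\ge1$ there are two bipartite $\{0,1\}$-valued graphons that are $k$-equivalent but not weakly isomorphic. Moreover, every nonempty open set of graphons contains continuum many $k$-equivalent graphons, no two of which are weakly isomorphic.*

A *step graphon*, or stochastic block model, has finitely many steps of measures $\pi_i>0$ and takes a constant value $w_{ij}$ between steps $i$ and $j$. No pair of these is a counterexample.

**Theorem B.** *Size-equivalent step graphons are weakly isomorphic.*

In the next theorem the competing graphon is arbitrary.

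**Theorem C.** *A step graphon is size-forced if*
$$w_{ij}<\max(w_{ii},w_{jj})\qquad\text{for all }i\ne j,\tag{1}$$
*or if $w_{ij}>\min(w_{ii},w_{jj})$ for all $i\neq j$. In particular, every two-step graphon is size-forced.*

**Corollary D.** *The size-forced graphons form a dense $G_\delta$ set whose complement is also dense.*

Finally we return to the degrees $d_1,\dots,d_n$ of the sample.

**Theorem E.**

(a) *Let $W$ be a step graphon and $U$ any graphon. If the degree sequences of $G(n,U)$ and $G(n,W)$ have the same law for every $n$, then $U$ and $W$ are weakly isomorphic.*

(b) *Let $U,W$ be continuous graphons on $[0,1]$ with strictly increasing degree functions, and suppose that $D_W$ is affine on no interval. If $(d_1,d_2)$ has the same law in $G(n,U)$ and $G(n,W)$ for every $n\ge 2$, then $U=W$.*

By exchangeability, the law of $(d_1,d_2)$ carries the same information as the mean and covariance of the empirical degree distribution function. So in the setting of [4], when the degree function has no affine piece, the exact first two moments of that process identify the whole graphon.

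## 2. The counterexample

We couple two copies of a structure with rotational symmetry in $\mathbb R^m$, and then replace one copy by its mirror image. The generating function of the edge counts sees each copy through only $k$ vectors, and $k<m$ vectors cannot detect an orientation. A hidden orientation plays a similar role in Gordon's isospectral manifolds [6].

### Construction

Let $m=k+1$. Let $S$ be the unit sphere in $\mathbb R^m$ with its uniform probability measure. For $v\in S$ and $0<p<1$, let $\operatorname{Cap}(v,p)$ be the spherical cap with centre $v$ and measure $p$. Then
$$\int_{\operatorname{Cap}(v,p)}x\,dx=\beta(p)\,v\qquad\text{with }\beta(p)>0 .$$

Let $O^\pm$ be the set of orthogonal $m\times m$ matrices of determinant $\pm1$, with its uniform probability measure. Write $g^{(r)}$ for the $r$-th column of $g$. Choose $p_1,\dots,p_m,p'_1,\dots,p'_m\in(0,1)$ linearly independent over $\mathbb Q$. Let $\sigma$ be the uniform probability measure on $\Sigma=S\times[m]$, and put
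$$\Gamma(g)=\bigcup_r\operatorname{Cap}(g^{(r)},p_r)\times\{r\},\qquad \Gamma'(h)=\bigcup_s\operatorname{Cap}(h^{(s)},p'_s)\times\{s\}.$$

The space $\Omega^\pm$ is the disjoint union of three probability spaces, each given mass $1/3$:

- $Y$, a copy of $O^+$;
- $Y'$, a copy of $O^\pm$;
- $X=\Sigma\times\Sigma$, with the measure $(1+\langle x,x'\rangle)\,d\sigma(x,r)\,d\sigma(x',s)$.

Both marginals of the last measure are $\sigma$. In the graphon $W^\pm$, a point $(\zeta,\zeta')\in X$ is adjacent to $g\in Y$ if $\zeta\in\Gamma(g)$, and to $h\in Y'$ if $\zeta'\in\Gamma'(h)$. There are no other edges.

### The graphons $W^+$ and $W^-$ are $k$-equivalent

Fix $n$, $\ell$ and numbers $q_{ab}=q_{ba}>0$. We show that $\mathbb E\prod_{a\le b}q_{ab}^{N_{ab}}$ does not depend on the sign.

Condition on the sets $I,J\subseteq[n]$ of vertices that fall in $Y$ and $Y'$. Their joint law is the same for both signs. Let $n_a$ be the number of remaining vertices with label $a$. Given the positions $(g_i)_{i\in I}$ and $(h_j)_{j\in J}$, put
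$$f_a(\zeta)=\prod_{i\in I:\ \zeta\in\Gamma(g_i)}q_{a\ell(i)},\qquad \alpha_a=\int f_a\,d\sigma,\qquad b_a=\int x\,f_a(x,r)\,d\sigma(x,r)\in\mathbb R^m .$$
Define $f'_a,\alpha'_a,b'_a$ in the same way from the sets $\Gamma'(h_j)$.

A vertex with label $a$ at $(\zeta,\zeta')\in X$ contributes the factor $f_a(\zeta)f'_a(\zeta')$. Every edge has exactly one end in $X$, and the vertices in $X$ have independent positions. Hence the conditional generating function is
$$\prod_{a=1}^k\big(\alpha_a\alpha'_a+\langle b_a,b'_a\rangle\big)^{n_a}.$$

Now draw the $h_j$ uniformly from $O^+$, and independently draw $R$ uniformly from $O^\pm$. The matrices $Rh_j$ are independent and uniform on $O^\pm$. Replacing every $h_j$ by $Rh_j$ leaves $\alpha'_a$ unchanged and replaces $b'_a$ by $Rb'_a$. So the generating function for $W^\pm$, given $I$ and $J$, is
$$\mathbb E\int_{O^\pm}\Psi(R)\,dR,\qquad \Psi(R)=\prod_{a=1}^k\big(\alpha_a\alpha'_a+\langle b_a,Rb'_a\rangle\big)^{n_a},$$
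where the expectation is over $g_i,h_j\in O^+$.

Since $k<m$, the vectors $b'_1,\dots,b'_k$ lie in a hyperplane through the origin. Let $\tau$ be the reflection in it. Then $\Psi(R\tau)=\Psi(R)$, and $R\mapsto R\tau$ is a measure-preserving bijection from $O^+$ to $O^-$. The two integrals are therefore equal.

### They are not weakly isomorphic

Let $X_{rs}\subset X$ consist of the points $((x,r),(x',s))$. In both graphons the degree function equals $(p_r+p'_s)/3$ on $X_{rs}$, $\sum_r p_r/(3m)$ on $Y$, and $\sum_s p'_s/(3m)$ on $Y'$. These values are distinct. So there are polynomials $P_{rs},P,P'$ whose compositions with the degree function are the indicators of $X_{rs},Y,Y'$.

For any graphon $U$, with $D=D_U$, define
$$\Phi(U)=\iint P(D(y))\,P'(D(y'))\,\det\left[3m^2\!\int P_{rs}(D(\xi))\,U(y,\xi)\,U(y',\xi)\,d\mu(\xi)-p_rp'_s\right]_{r,s}d\mu(y)\,d\mu(y').$$
Expanding shows that $\Phi$ is a fixed finite linear combination of homomorphism densities of simple graphs. It is therefore invariant under weak isomorphism.

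For $U=W^\pm$, $y=g\in Y$ and $y'=h\in Y'$, the $(r,s)$ entry of the matrix is $\beta(p_r)\beta(p'_s)\langle g^{(r)},h^{(s)}\rangle$. Since $\det(g^{\mathsf T}h)=\pm1$,
$$\Phi(W^\pm)=\pm\frac19\prod_{r=1}^m\beta(p_r)\beta(p'_r).$$
These two values differ.

### Density

Fix a graphon $W_0$ and $0<\varepsilon<1$. For $s\in\{+,-\}^{\mathbb N}$, let $W_s$ be the disjoint union of $W_0$, with mass $1-\varepsilon$, and the graphons $W^{s_j}$, with masses $\varepsilon2^{-j}$ for $j\ge1$. Its cut distance from $W_0$ is at most $2\varepsilon$.

Conditioned on the component of each vertex, $(N_{ab})$ is a sum of independent arrays whose laws do not depend on $s$. So all the $W_s$ are $k$-equivalent.

Choose a connected graph $F$ with $t(F,W^+)\ne t(F,W^-)$. It has $v\ge2$ vertices, and
$$t(F,W_s)=(1-\varepsilon)^v\,t(F,W_0)+\varepsilon^v\sum_{j\ge1}2^{-jv}\,t(F,W^{s_j}).$$
This is injective in $s$ because $2^{-v}<1/2$. Theorem A follows. ∎

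## 3. Step graphons: proof of Theorem B

The law of the number of edges is encoded by the polynomial
$$Z_n(W;z)=\mathbb E(1+z)^{|E(G(n,W))|}=\int_{\Omega^n}\prod_{i<j}\big(1+zW(x_i,x_j)\big)\,d\mu^n.\tag{2}$$
For a step graphon with $N$ steps this reads
$$Z_n=\sum_{x\in[N]^n}\ \prod_i\pi_{x_i}\prod_{i<j}(1+zw_{x_ix_j}).\tag{3}$$
We recover $t(F,W)$ from (3) in positive characteristic, using the orbit count familiar from the proof of Lucas's theorem.

Suppose that $W,W'$ are size-equivalent step graphons and that $\Delta=t(F,W)-t(F,W')\ne0$ for some graph $F$ on $[k]$. Consider the subring of $\mathbb R$ generated by $1/2$, $1/\Delta$ and the parameters of both graphons. Its quotient by a maximal ideal is a field that is finitely generated as a ring, hence a finite field $\mathbb F_Q$. Here $Q$ is odd and the image of $\Delta$ is nonzero. To reach a contradiction, we show that over $\mathbb F_Q$ one polynomial (3) determines $t(F,W)$, by a rule that depends only on $F$ and $Q$.

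Put $n_u=Q^{2^u}$ for $u\in[k]$, and $n=\sum_un_u$. Split $[n]$ into blocks of sizes $n_u$. The group $\prod_u\mathbb Z/n_u\mathbb Z$ acts on $[N]^n$ by cyclic shifts within the blocks, and preserves the summand in (3). Every nontrivial orbit has size divisible by the characteristic. So only the maps that are constant on each block contribute.

Let $I_u=\{2^u,\dots,2^{u+1}-1\}$ and $y_i=z^{Q^i}$. Over $\mathbb F_Q$ we have $\pi^{Q^i}=\pi$ and $(1+zw)^{Q^i}=1+y_iw$. Also $\binom{n_u}2=\frac{Q-1}2\sum_{i\in I_u}Q^i$. Therefore
$$Z_n=\sum_{x\in[N]^k}\ \prod_{u=1}^k\left(\pi_{x_u}\prod_{i\in I_u}(1+y_iw_{x_ux_u})^{(Q-1)/2}\prod_{v<u}(1+y_{2^u+2^v}\,w_{x_ux_v})\right).\tag{4}$$

The sets $I_u$ are disjoint, and the indices $2^u+2^v$ with $v<u$ are distinct elements of $I_u$. So (4) has degree at most $(Q+1)/2<Q$ in each $y_i$. By uniqueness of base-$Q$ expansions, $Z_n$ determines the right side of (4) as a polynomial in *independent* variables $y_i$.

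Consider its squarefree monomials. Choosing $y_{2^u+2^v}$ inserts into the sum the factor $w_{x_ux_v}-\frac12w_{x_ux_u}$. Choosing any of the other $2^u-(u-1)\ge u-1$ variables indexed by $I_u$ inserts $-\frac12w_{x_ux_u}$. Thus $Z_n$ determines
$$\sum_{x\in[N]^k}\ \prod_u\pi_{x_u}w_{x_ux_u}^{\,r_u}\prod_{(u,v)\in B}\Big(w_{x_ux_v}-\tfrac12w_{x_ux_u}\Big)\tag{5}$$
for all $0\le r_u\le u-1$ and every set $B$ of pairs $(u,v)$ with $v<u$.

In the definition of $t(F,W)$, write each edge factor, with $v<u$, as $(w_{x_ux_v}-\frac12w_{x_ux_u})+\frac12w_{x_ux_u}$, and expand. This expresses $t(F,W)$ as a fixed linear combination of the numbers (5). ∎

## 4. Arbitrary competitors: proof of Theorem C

By Theorem B, it suffices to show that the competitor is a step graphon. We do this by removing one step at a time. Ties between steps force us to work with lists.

In this section a *kernel* is a symmetric measurable function $U:\Omega^2\to[0,1]$, where $\Omega\subseteq[0,1]$ carries Lebesgue measure $\mu$. Its *mass* is $\mu(\Omega)$. We define $Z_n(U;z)$ by the integral in (2), without normalising $\mu$.

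**Proposition 1.** *Let $\mathcal U$ and $\mathcal W$ be nonempty finite lists of kernels, all of the same mass. Suppose that each member of $\mathcal W$ is a step kernel satisfying (1), and that*
$$\sum_{U\in\mathcal U}Z_n(U;z)=\sum_{W\in\mathcal W}Z_n(W;z)\qquad\text{for all }n\ge1\text{ and all }z.$$
*Then some member of $\mathcal U$ is a step kernel.*

For lists of length one, this and Theorem B give the first case of Theorem C. The second case follows by passing to $1-W$. A two-step graphon that satisfies neither condition is constant, and then (1) holds vacuously with one step.

### 4.1. An expansion around ground states

We use a low-temperature expansion of the kind found in statistical mechanics. Its leading term is related to the fact, proved in [2], that edge counts determine the independence ratio.

Let $V:\Omega^2\to[-1,1]$ be symmetric and measurable, and let $0<\theta\le1/2$. Put
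$$P_\theta(x_1,\dots,x_n)=\prod_{i<j}\big(1-\theta V(x_i,x_j)\big),\qquad T_n=\int P_\theta\,d\mu^n .$$
Fix $a\in(0,1]$. A *zero set* is a set $A$ with $V=0$ a.e. on $A^2$. A *core* is a zero set of measure $a$, taken modulo null sets. For a core $A$ and points of $A^c=\Omega\setminus A$, define
$$d_A(x)=\int_AV(x,y)\,dy,\qquad M_A(x_1,\dots,x_k)=\int_A\prod_{i=1}^k\big(1-\theta V(x_i,y)\big)\,dy .$$
The configurations with exactly $k$ points outside $A$ contribute
$$T^A_{n,k}=\binom nk\int_{(A^c)^k}P_\theta\,M_A^{\,n-k}\,d\mu^k$$
to $T_n$. In particular $T^A_{n,0}=a^n$. Finally, let $L_A(\lambda)=\int_{A^c}e^{-\lambda d_A}\,d\mu$. Asymptotics in $n$ are always taken with $\theta$ fixed, and implied constants may depend on $\theta$.

**Lemma 2.** *Assume the following.*

> (H) *We have $\iint V(x,y)\rho(x)\rho(y)\,dx\,dy\ge0$ for all bounded $\rho\ge0$. Every zero set has measure at most $a$. There are finitely many cores, possibly none.*

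(a) *For every core $A$ we have $V\ge0$ a.e. on $A\times\Omega$, and for $1\le k\le n/2$,*
$$T^A_{n,k}\le a^n\left[\frac{e^2n}{ak}\,L_A\Big(\frac n4\min(\theta,1/k)\Big)\right]^k.\tag{6}$$

(b) *For every small $\eta>0$ there is $\gamma\in(0,a)$ such that, for all small $\theta$,*
$$T_n=\sum_A\ \sum_{0\le k\le\eta n}T^A_{n,k}+O\big((a-\gamma)^n\big).$$

(c) *Suppose also that $d_A\ge d_0>0$ a.e. on $A^c$ for every core $A$. Then for every $K\ge0$ and all small $\theta$,*
$$T_n=\sum_A\sum_{k=0}^KT^A_{n,k}+O\big(a^ne^{-n(K+1)\theta d_0/5}\big).$$

*Proof.* Let $Q_l(x)$ be the intersection of $\Omega$ with the dyadic interval of length $2^{-l}$ containing $x$. Apply (H) to $\rho=\sum_i\mathbf 1_{Q_l(x_i)}/\mu(Q_l(x_i))$. The $n$ diagonal terms are at most $1$ each. Letting $l\to\infty$, martingale convergence gives $\sum_{i<j}V(x_i,x_j)\ge-n/2$ a.e. Since $\log(1-u)\le-u-u^2/4$ for $|u|\le1/2$,
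$$P_\theta(x_1,\dots,x_n)\le\exp\Big(\frac{\theta n}2-\frac{\theta^2}4\sum_{i<j}V(x_i,x_j)^2\Big)\quad\text{a.e.}\tag{7}$$

(a) Apply (H) to $\mathbf 1_{A'}+\varepsilon\mathbf 1_B$ with $A'\subseteq A$, and let $\varepsilon\downarrow0$. This gives $\int_{A'\times B}V\ge0$, so $V\ge0$ a.e. on $A\times\Omega$.

Hence $u(y)=k^{-1}\sum_iV(x_i,y)$ lies in $[0,1]$ for a.e. $y\in A$. By convexity and $a\le1$,
$$M_A\le\int_Ae^{-\theta ku(y)}\,dy\le a-\frac{1-e^{-\theta k}}k\sum_id_A(x_i)\le a\exp\Big(-\tfrac12\min(\theta,1/k)\sum_id_A(x_i)\Big).$$
Now (6) follows from $n-k\ge n/2$, $\binom nk\le(en/k)^k$, and the bound $P_\theta\le e^k$ on $k$-tuples given by (7).

(b) Let $\mathcal B_{n,\delta}$ be the set of $n$-tuples that satisfy $\sum_{i<j}V(x_i,x_j)^2\le\delta\binom n2$ and have at least $\eta n$ points outside each core.

We use Sanov's theorem for U-empirical measures [5]. It states that the empirical measure of ordered pairs of an i.i.d. sample satisfies a large deviation principle in the topology generated by bounded measurable functions. The rate is the relative entropy of $\nu$ at a measure $\nu\otimes\nu$, and is infinite elsewhere. Its upper bound gives
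$$\limsup_n\frac1n\log\mu^n(\mathcal B_{n,\delta})\le-\inf\int\rho\log\rho\,d\mu ,$$
where the infimum is over probability densities $\rho$ with $\iint V^2\,\rho\otimes\rho\le\delta$ and $\int_{A^c}\rho\ge\eta$ for each core $A$.

We claim that this infimum exceeds $-\log a$ for some $\delta>0$. Otherwise, take densities $\rho_j$ admissible for $\delta=1/j$ with $\int\rho_j\log\rho_j\le-\log a+1/j$. Both $(\rho_j)$ and $(\rho_j\otimes\rho_j)$ are uniformly integrable. Along a subsequence they converge weakly in $L^1$ to some $\rho$ and to $\rho\otimes\rho$. So $B=\{\rho>0\}$ is a zero set. Jensen's inequality and lower semicontinuity give
$$-\log\mu(B)\le\int\rho\log\rho\le-\log a .$$
Thus $B$ is a core. But then $\int_{B^c}\rho\ge\eta$, which is absurd.

Hence $\mu^n(\mathcal B_{n,\delta})=O((a-2\gamma)^n)$ for some $\delta>0$ and $0<\gamma<a/2$. Next, the tuples with at most $\eta n$ points outside each of two distinct cores $A,A'$ have measure at most
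$$\binom n{\lfloor2\eta n\rfloor}\mu(A\cap A')^{\,n-\lfloor2\eta n\rfloor}.$$
For small $\eta$, after decreasing $\gamma$, this is also $O((a-2\gamma)^n)$.

By (7), these sets contribute $O((a-\gamma)^n)$ to $T_n$ as soon as $e^{\theta/2}(a-2\gamma)\le a-\gamma$. Again by (7), the tuples with $\sum_{i<j}V(x_i,x_j)^2>\delta\binom n2$ contribute a superexponentially small amount. Every other tuple is counted exactly once in the sum in (b).

(c) Now $L_A(\lambda)\le e^{-\lambda d_0}$. Choose $\eta$ so small that (b) applies and $(e^2/(a\eta))^\eta\le e^{d_0/8}$. By (6), each term with $1/\theta<k\le\eta n$ is at most $a^ne^{-nd_0/8}$. Each of the boundedly many terms with $K<k\le1/\theta$ is $O(n^ka^ne^{-nk\theta d_0/4})$. For small $\theta$, all these terms and the error in (b) are absorbed by the stated error. ∎

### 4.2. Proof of Proposition 1

We use induction on the largest number of steps of a member of $\mathcal W$. The case of mass zero is trivial.

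Let $w$ be the largest value taken by any member of $\mathcal W$. By (1), it occurs only on diagonal blocks. Let $a$ be the largest measure of a step with diagonal value $w$. To each kernel $U$ in either list, associate $V=w-U$. Since
$$1-\theta V=(1-\theta w)\Big(1+\frac{\theta}{1-\theta w}\,U\Big),\tag{8}$$
the sum of $T_n$ over $\mathcal U$ equals its sum over $\mathcal W$. Call this common value $\mathcal T_n$.

For members of $\mathcal W$ we have $V\ge0$, with $V>0$ between distinct steps. So (H) and the hypothesis of Lemma 2(c) hold, and the cores are the steps of measure $a$ with diagonal value $w$. Let $\kappa\ge1$ be their total number. Lemma 2(c) with $K=0$ gives $c>0$ such that, for all small $\theta$,
$$\mathcal T_n=\kappa a^n+O(a^ne^{-c\theta n}).\tag{9}$$

**Step 1: the members of $\mathcal U$ satisfy (H).** For a bounded probability density $\rho$, Jensen's inequality gives
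$$\mathcal T_n\ge\|\rho\|_\infty^{-n}\exp\left(\binom n2\iint\log(1-\theta V)\,\rho\otimes\rho\right).$$
By (9) the double integral is at most $0$. Dividing by $\theta$ and letting $\theta\downarrow0$ gives $\iint V\,\rho\otimes\rho\ge0$. A zero set $B$ contributes $\mu(B)^n$ to $\mathcal T_n$, so $\mu(B)\le a$. Any $j$ distinct cores together contribute $(j-o(1))a^n$, so there are at most $\kappa$ cores.

**Step 2: the list $\mathcal U$ has exactly $\kappa$ cores, and each $d_A$ is bounded away from zero.** Let $A$ be a core of a member of $\mathcal U$. With $u=a/(\theta n)$,
$$\mathcal T_n\ge T^A_{n,1}=n\int_{A^c}(a-\theta d_A)^{n-1}\,d\mu\ \ge\ \frac{a^n}{e\theta u}\,\mu\{x\in A^c:d_A(x)\le u\}.$$
By (9) and monotonicity, $\limsup_{u\downarrow0}\mu\{x\in A^c:d_A(x)\le u\}/u\le e\kappa\theta$. This holds for all small $\theta$, so the limit is $0$. It follows that $\lambda L_A(\lambda)\to0$ as $\lambda\to\infty$.

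The bracket in (6) therefore tends to $0$ for each fixed $k$. For $1/\theta\le k\le\eta n$ it equals $(4e^2/a)\lambda L_A(\lambda)$ with $\lambda=n/(4k)\ge1/(4\eta)$, so it is at most $1/2$ when $\eta$ is small. By dominated convergence,
$$\sum_{1\le k\le\eta n}T^A_{n,k}=o(a^n).$$
Comparing Lemma 2(b) with (9) shows that $\mathcal U$ has exactly $\kappa$ cores.

The terms with $k=0$ now cancel in this comparison, and all other terms are nonnegative. So for one fixed small $\theta$, the ratio $T^A_{n,1}/a^n$ decays exponentially. This forces $d_A$ to have a positive essential infimum on $A^c$. Thus Lemma 2(c) applies to both lists, with a common $d_0$.

**Step 3: an exact identity.** For an expression $f$ defined on $(A^c)^k$ for each core $A$, write
$$\langle f\rangle_k=\sum_{A\text{ core of }\mathcal U}\int_{(A^c)^k}f\,d\mu^k-\sum_{A\text{ core of }\mathcal W}\int_{(A^c)^k}f\,d\mu^k .$$
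To each $k$-tuple associate the polynomial $H$ in $\theta$ given by
$$H(\theta)=\frac{a-M_A}\theta=\sum_id_A(x_i)-\theta\sum_{i<j}\int_AV(x_i,y)V(x_j,y)\,dy+\cdots.\tag{10}$$
Its degree is less than $k$, its coefficients are bounded by $2^k$, and $0\le H(0)\le k$.

Fix $E>0$, and take any $K$ with $a(K+1)d_0/5>E$. Consider the compactly supported distribution on $\mathbb R$
$$\Theta(\varphi)=\sum_{k=1}^K\frac1{k!}\big\langle P_\theta\,\varphi^{(k)}(M_A)\big\rangle_k .$$
Its $n$-th moment is the difference between the two lists of $\sum_A\sum_{k=1}^KT^A_{n,k}$. By Lemma 2(c) and Step 2, for small $\theta$ this moment is $O(r^n)$, where $r=ae^{-(K+1)\theta d_0/5}$. So the Fourier transform of $\Theta$ has exponential type at most $r$, and it grows at most polynomially on the real axis. By the Paley–Wiener–Schwartz theorem, $\Theta$ is supported in $[-r,r]$.

For small $\theta$ we have $r<a-\theta E$. Applying $\Theta$ to $u\mapsto\varphi((a-u)/\theta)$ gives
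$$\sum_{k=1}^K\frac{(-\theta)^{-k}}{k!}\big\langle P_\theta\,\varphi^{(k)}(H(\theta))\big\rangle_k=0\qquad\text{for all }\varphi\in C_c^\infty\big((-\infty,E)\big).\tag{11}$$

**Step 4: separating the terms.** Let $\mathcal H_k$ be the finite set of polynomials $H$ with $H(0)<E$ that arise from $k$-tuples in $\mathcal W$. We prove two statements by downward induction on $k=K,\dots,1$:

1. $\langle P_\theta\mathbf 1_{H=h}\rangle_k=0$ for all $\theta$ and all $h\in\mathcal H_k$.
2. Almost every $k$-tuple from $\mathcal U$ with $H(0)<E$ has $H\in\mathcal H_k$.

Assume both for all indices above $k$. Let $E'<E$. For small $\theta$, tuples with $H(0)\ge E$ have $H(\theta)>E'$. By the induction hypothesis, the terms of (11) with index above $k$ then vanish for every $\varphi$ supported in $(-\infty,E']$. We take two different limits of the remaining identity.

First fix $\varphi$, multiply by $\theta^k$, and let $\theta\downarrow0$. This gives $\langle\varphi^{(k)}(H(0))\rangle_k=0$. So the signed measure $B\mapsto\langle\mathbf 1_{H(0)\in B}\rangle_k$ has a polynomial density on $(-\infty,E)$. It vanishes on the negative half-line, so this density is zero. In particular,
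$$\langle\mathbf 1_{H(0)<E}\rangle_k=0.\tag{12}$$

Second, fix $h\in\mathcal H_k$ and a small $\theta$. Take $\varphi(u)=\varepsilon^kg((u-h(\theta))/\varepsilon)$, where $g\in C_c^\infty(\mathbb R)$ and $g^{(k)}(0)=1$. As $\varepsilon\downarrow0$, the derivatives of order below $k$ tend uniformly to $0$, and $\varphi^{(k)}$ tends boundedly to the indicator of the point $h(\theta)$. Hence
$$\big\langle P_\theta\,\mathbf 1_{H(\theta)=h(\theta)}\big\rangle_k=0 .$$

A tuple with $H\ne h$ satisfies $H(\theta)=h(\theta)$ for fewer than $k$ values of $\theta$. So the set of tuples with $H\neq h$ and $H(\theta)=h(\theta)$ is null for all but countably many $\theta$. Statement 1 therefore holds for infinitely many $\theta$, and hence for all $\theta$, since it is a polynomial identity.

Put $\theta=0$ in statement 1, sum over $h$, and subtract from (12). This gives $\langle\mathbf 1_{H(0)<E,\,H\notin\mathcal H_k}\rangle_k=0$. The list $\mathcal W$ contributes nothing here, so statement 2 follows.

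**Step 5: removing a core.** Given $k$, use Step 4 with $E>k$ and $K\ge k$. Then the condition $H(0)<E$ holds for every $k$-tuple.

Let $A$ be a core of $\mathcal U$. Statement 2 with $k=1$ shows that $d_A$ takes finitely many values, up to a null set. For $k=2$, every pair from $\mathcal W$ satisfies
$$\int_AV(x_1,y)V(x_2,y)\,dy\le\frac{(d_A(x_1)+d_A(x_2))^2}{4a},$$
because the left side is then $d_A(x_1)d_A(x_2)/a$. This is an inequality between the coefficients of (10), so it also holds for almost every pair from $\mathcal U$. If $d_A=d$ on a set $B\subseteq A^c$, it gives
$$\int_A\Big(\int_B\big(V(x,y)-d/a\big)\,dx\Big)^2dy=\iint_{B^2}\Big(\int_AV(x_1,y)V(x_2,y)\,dy-\frac{d^2}a\Big)\,dx_1\,dx_2\le0 .$$
Therefore $V(x,y)=d_A(x)/a$ a.e. on $A^c\times A$. Since also $V=0$ on $A^2$, the kernel is a step kernel as soon as its restriction to $A^c$ is one.

Finally, summing statement 1 over $h$ gives $\langle P_\theta\rangle_k=0$ for all $k\ge1$ and all $\theta$. Form two new lists by taking, for each core $A$, the restriction of its kernel to $A^c$. By (8), these lists satisfy the hypotheses of the proposition. The largest number of steps in the new list $\mathcal W$ is smaller than before. By induction, one of the restrictions from $\mathcal U$ is a step kernel. This proves Proposition 1 and Theorem C. ∎

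### 4.3. Proof of Corollary D

The coefficients of $Z_n$ are linear combinations of homomorphism densities, so size-equivalence is a closed relation on the compact space of graphons. For each $j$, the set of graphons having a size-equivalent graphon at cut distance at least $1/j$ is therefore closed. The size-forced graphons are the complement of the union of these sets, so they form a $G_\delta$.

Step graphons with all values below $1$ are dense. Given one, subdivide its steps into pieces of measure at most $\varepsilon$, and put the value $1$ on the new diagonal blocks. This changes the graphon by at most $\varepsilon$ in $L^1$, and the result satisfies (1). So the size-forced graphons are dense by Theorem C. Their complement is dense by Theorem A. ∎

## 5. Degrees: proof of Theorem E

**(a)** Let $W$ have $N$ steps, and take $U$ on $[0,1]$. We claim that, for every bounded positive probability density $\rho$, the function $U\rho(x)=\int U(x,y)\rho(y)\,dy$ takes at most $N$ essential values.

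Suppose instead that $b_0,\dots,b_N$ lie in its essential range and are more than $6\delta$ apart. Let $\mathcal B$ be the event that, for each $j$, at least $cn$ vertices satisfy $|d_i/n-b_j|<\delta$. If the latent points are drawn from $\rho$, the empirical law of the $d_i/n$ converges in probability to the law of $U\rho$ under $\rho$. So for small $c>0$, the probability of $\mathcal B$ then tends to $1$. Changing measure, $\mathcal B$ has probability at least $\frac12\|\rho\|_\infty^{-n}$ in $G(n,U)$ for large $n$.

In $G(n,W)$, condition on the latent points. The conditional means of the $d_i/n$ take at most $N$ values, so some $b_j$ is more than $3\delta$ away from all of them. On $\mathcal B$, at least $cn/2$ degrees therefore deviate from their means by at least $2\delta n$ in the same direction. Their sum deviates by at least $c\delta n^2$. By Hoeffding's inequality and a union bound over vertex sets, this has probability at most $2^{n+1}e^{-c^2\delta^2n^2}$. This contradicts the lower bound and proves the claim.

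Choose $\rho$ for which $U\rho$ has the largest number of values. For any other such density $\rho'$, the function $U\rho'$ is constant on each level set of $U\rho$. Otherwise $U(\rho+\varepsilon\rho')$ would have more values for small $\varepsilon$. These densities span $L^\infty$, so $U(x,\cdot)$ depends only on the level set containing $x$, up to null sets. By symmetry, $U$ is a step graphon. The degree sequence determines the number of edges, so Theorem B applies.

**(b)** The variable $d_1/n$ converges in law to $D_W(x_1)$, whose quantile function is $D_W$. Hence $D_U=D_W$; call this function $D$. Let $C_W(x,y)=\int W(x,z)W(y,z)\,dz$. For a smooth function $f(s,t,c)$, define
$$\Lambda_W(f)=\iint\big[f_{st}+W(x,y)(f_{sc}+f_{tc}+f_{cc})\big]\big(D(x),D(y),C_W(x,y)\big)\,dx\,dy,$$
where subscripts on $f$ denote partial derivatives. Define $C_U$ and $\Lambda_U$ likewise. Conditioning on $x_1,x_2$ shows that, for $n\ge2$ and $f=(1+\alpha s+\beta t+\alpha\beta c)^n$,
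$$\Lambda_W(f)=n(n-1)\,\alpha\beta\ \mathbb E\big[(1+\alpha)^{d_1}(1+\beta)^{d_2}\big].$$
For $n\le1$ the functional vanishes. So $\Lambda_U=\Lambda_W$ on every power $(\alpha s+\beta t+\alpha\beta c)^j$. For fixed $j$, distinct monomials in $s,t,c$ carry distinct monomials in $\alpha,\beta$. Thus $\Lambda_U=\Lambda_W$ on all polynomials, and by approximation on all smooth functions.

Suppose $C_U\ne C_W$. By continuity there is an open rectangle $R_1\times R_2$ on which their ranges have disjoint closures. Take a smooth $\chi$ equal to $1$ near the range of $C_W$ on this rectangle, and to $0$ near that of $C_U$. Let $f=g_1(s)g_2(t)\chi(c)$ with $g_i\in C_c^\infty(D(R_i))$. Then
$$0=\Lambda_U(f)=\Lambda_W(f)=\int g_1'(D(x))\,dx\int g_2'(D(y))\,dy .$$
So for one index $i$, the corresponding factor vanishes for every $g_i$. The law of $D(x_1)$ then has constant density on $D(R_i)$, which means that $D$ is affine on $R_i$. This is excluded, so $C_U=C_W$.

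Now take $f=c\,e^{\alpha s+\beta t}$. The identity $\Lambda_U(f)=\Lambda_W(f)$ becomes
$$(\alpha+\beta)\iint(W-U)(x,y)\,e^{\alpha D(x)+\beta D(y)}\,dx\,dy=0\qquad\text{for all }\alpha,\beta.$$
Since $D$ is injective, uniqueness of Laplace transforms and continuity give $U=W$. ∎

## 6. Remaining questions

Two questions are left open. Is every step graphon size-forced, with no condition such as (1)? By Theorem B, any competitor would have to be a non-step graphon. And do the laws of the full degree sequences determine every graphon? The construction of Section 2 does not decide this, because it needs the number of vertex classes to stay below the dimension.
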